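\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\inn}{\!\cdot\!}
\newcommand{\prt}{\partial}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\dl}{\delta\!\log}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\reg}{\omega_{\rm reg}}

\begin{document}

\begin{center}
{\bf\Large The Chern-Simons couplings of $C^{(p-3)}$\\[2mm] to all orders in $\alpha'$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The couplings of the RR potential $C^{(p-3)}$ to two NSNS fields on a D$_p$-brane are known at order $\alpha'^2$. We determine them at disk level to all orders in $\alpha'$. Apart from one term without massless poles, the S-matrix element of one RR field and two B-fields is a logarithmic two-form on the space of Mandelstam variables. We calculate its residues exactly and subtract all massless exchanges, for arbitrary momenta and polarizations. What remains is a local, gauge invariant action whose form factors are gamma functions, single series and convergent integrals. We evaluate all its terms at order $\alpha'^3$, including the $\zeta(3)$ correction to the curvature coupling. At order $\alpha'^2$ it reduces to the known action.
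\end{abstract}

\section{Introduction and results}

At lowest order in derivatives, a D$_p$-brane couples to the RR potentials through the Chern-Simons (CS) action \cite{CS}
\begin{equation}
S_{CS}=T_p\int e^{\cB}\wedge\sum_nC^{(n)},\qquad \cB=B+2\pi\alpha' f. \label{CS}
\end{equation}
We use $a,b$ for world-volume indices and $i$ for normal ones. The projectors on these directions are $V$ and $N$, and $D=V-N$. The RR field strengths are $F^{(n)}=dC^{(n-1)}+H\wedge C^{(n-3)}$, and we abbreviate $C=C^{(p-3)}$ and $F=F^{(p-2)}$. Anomaly inflow \cite{inflow} and disk amplitudes \cite{CR} add to (\ref{CS}) the term
\begin{equation}
\frac{\pi^2\alpha'^2T_p}{24}\int \tr(DR\wedge R)\wedge C,\qquad \tr(DR\wedge R)=\tr R_T^2-\tr R_N^2 . \label{RR}
\end{equation}

T-duality requires B-field partners of (\ref{RR}) \cite{Tdual}. Garousi and Mir \cite{GM} confirmed them with the disk amplitude of $C$ and two B-fields and found further couplings at order $\alpha'^2$. They evaluated the world-sheet integrals with two of the six Mandelstam variables set to zero, which left some couplings undetermined. Becker, Guo and Robbins \cite{BGR} then obtained the complete $CBB$ action at this order. The amplitudes for RR potentials of every rank are given in \cite{BBRS}, and their integrals are reduced to five master integrals in \cite{BV}. In \cite{BHS} the disk amplitude of three closed strings is expressed through six-point open string amplitudes and expanded for NSNS states. Most recently, the bosonic D3-brane action at order $\alpha'^2$ has been found through four fields \cite{D3}. To our knowledge, the action for one RR and two NSNS fields has not been determined at any higher order. In this paper we determine it for $C^{(p-3)}$ at every order.

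To state the result we need some notation. In a wedge product $(X_3X_2X_1)$, where $X_1$ is the RR field, let $k_j^\mu$ be the derivative acting on $X_j$. Let $\iota_j^\mu$ be the interior product acting on $X_j$, with the usual sign for passing the factors on its left. The $\iota$'s anticommute, and they act before the product is pulled back to the brane. We use units in which a term with $2n$ derivatives is to be multiplied by $(-\alpha'/2)^n$; here $H$ and $F$ count as one derivative and $\cB$ as none. For $j=2,3$ define
\begin{equation}
\begin{gathered}
s_j=k_1\inn k_j,\qquad q_j=2k_j\inn V\inn k_j,\qquad u=k_2\inn k_3,\qquad v=k_2\inn D\inn k_3,\\
t=\tfrac12(k_1+k_2+k_3)^2,\qquad m=u+v .
\end{gathered}
\end{equation}
In a product of two fields the label 3 is absent. Let $\delta$ be the exterior derivative in momentum space, with the identification
\begin{equation}
\delta k_j^\mu=\iota_j^\mu .
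\end{equation}
For example, $\delta u=k_2\inn\iota_3+k_3\inn\iota_2$ and $\delta q_2=4k_2\inn V\inn\iota_2$. Any differential form in the Mandelstam variables is then an operator on products of fields.

Our main result is that the disk amplitude of $C^{(p-3)}$ and two NSNS states is reproduced to all orders in $\alpha'$ by $S_{CS}+T_p\int\cL$, where
\begin{equation}
\boxed{\begin{aligned}
\cL={}&\tfrac14\,\varphi(t,q_2)\,\delta t\,\delta q_2\,(HF^{(p)})+\tfrac14\,\mu(m)\,\delta m\,(\cB\cB F)+\tfrac14\,\beta_2\,(\cB HF)\\
&+\tfrac1{16}\,(\rho+2J\Delta)\,(HHF)+J\,\big(\tr(DRR)\,C\big).
\end{aligned}} \label{L}
\end{equation}
The operators $\Delta$ and $\beta_j$ are
\begin{align}
\Delta&=(\iota_2\inn D\inn\iota_3)\,\delta u-(\iota_2\inn\iota_3)\,\delta v,\\
\beta_j&=\varphi(s_j,q_j)\,\delta s_j\,\delta q_j+\big[g_1(s_j,q_j,m)\,\delta s_j+g_2(s_j,q_j,m)\,\delta q_j\big]\delta m .
\end{align}
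With $Q(s,q)=\Gamma(1+s)\Gamma(1+q)/\Gamma(1+s+q)$, the form factors are
\begin{equation}
\begin{aligned}
\varphi&=\frac{Q(s,q)-1}{sq},& g_1&=\frac1m\sum_{n\ge1}\binom mn^{2}\frac{Q(s+n,q)}{s+n},\\
\mu&=\frac1m\left[\frac{\Gamma(1+2m)}{\Gamma(1+m)^2}-1\right],\qquad& g_2&=\frac1m\sum_{n\ge1}\binom mn^{2}\frac{1-Q(s+n,q)}{q}.
\end{aligned} \label{ff}
\end{equation}
The function $J$ and the three-form $\rho$ depend on all six Mandelstam variables and are given by the integrals (\ref{omega}) and (\ref{rho}). All the form factors are analytic at zero momentum, so (\ref{L}) is local at each order. Its B-field terms contain only gauge invariant field strengths. The last term changes by a total derivative under RR gauge transformations, at the order in the fields considered here.

From order $\alpha'^3$ on, a brane action is meaningful only together with an off-shell form of the quartic bulk vertex. Ours is obtained by the replacement $F^{(p+2)}\to F^{(p+2)}+\Xi$ in the bulk kinetic term, where
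\begin{equation}
\Xi=\tfrac18\,\nu\,\delta s_2\,\delta s_3\,(HHF),\quad \nu=\frac{\cV-1}{s_2s_3},\quad
\cV=\frac{\Gamma(1+s_2)\Gamma(1+s_3)\Gamma(1-s_2-s_3)}{\Gamma(1-s_2)\Gamma(1-s_3)\Gamma(1+s_2+s_3)}. \label{bulk}
\end{equation}
This vertex is local, gauge invariant and covariant in ten dimensions.

At order $\alpha'^2$, (\ref{L}) gives (\ref{RR}) and the action of \cite{BGR}. At the next order it gives the new couplings
\begin{equation}
\begin{aligned}
\cL^{(3)}=-\frac{\zeta(3)\alpha'^3}{8}\Big\{&\tfrac14(t+q_2)\,\delta t\,\delta q_2\,(HF^{(p)})-\tfrac12m^2\delta m\,(\cB\cB F)\\
&+\tfrac14\big[(s_2+q_2)\,\delta s_2\,\delta q_2+m\,(\delta s_2+2\delta q_2)\,\delta m\big](\cB HF)\\
&+\tfrac1{16}(\rho_3-3\Sigma\Delta)(HHF)-\tfrac32\Sigma\,\big(\tr(DRR)\,C\big)\Big\},
\end{aligned} \label{L3}
\end{equation}
where $\Sigma=t+m+q_2+q_3$ and
\begin{equation}
\begin{aligned}
\rho_3={}&\delta s_2\,\delta s_3\,(2\delta u-\delta q_2-\delta q_3)+(\delta s_2\,\delta q_2-\delta s_3\,\delta q_3-2\,\delta q_2\,\delta q_3)\,\delta u\\
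&+(\delta s_3-\delta s_2+\delta q_2-\delta q_3)\,\delta u\,\delta v .
\end{aligned} \label{rho3}
\end{equation}
For instance, the last term of (\ref{L3}) is the six-derivative correction to (\ref{RR}). In ordinary notation it reads, on shell,
\begin{equation}
\frac{3\zeta(3)\alpha'^3}{16}\Big[\prt_\mu\tr(DRR)\wedge\prt^\mu C+\tr\, D\big(\prt_\mu R\,\prt^\mu R+2\,\prt_aR\,\prt^aR+4R\,\prt_a\prt^aR\big)\wedge C\Big].
\end{equation}

The functions $Q$, $\mu$ and $\cV$ are not new. They occur in the two-point disk amplitude \cite{GMy}, in the amplitude of one RR and two gauge fields \cite{HK}, and in the Virasoro-Shapiro amplitude. Amplitudes have been written as projective forms on kinematic space in \cite{ABHY}, where the differentials encode color, and as forms encoding helicity in \cite{HZ}. We borrow this language, with the differentials now contracting the indices of antisymmetric tensors. Organizing CS couplings by fermion zero modes is also familiar \cite{Wyl}. Our result concerns the fields displayed in (\ref{L}); we do not determine couplings with more fields or the cubic couplings of the other RR potentials.

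In section 2.1 we calculate the string amplitude, separate its massless poles and expand it. In section 2.2 we show that (\ref{L}) reproduces it. Appendix A establishes the singularity structure of the integrals, and appendix B contains the comparison with \cite{BGR}.

\section{Scattering amplitude}

We set $\alpha'=2$ and write plane waves as $e^{k\cdot Y}$ with $Y=iX$. Thus $H_j=k_j\wedge B_j$ and $F=k_1\wedge C$, in agreement with the units above. We take $C$ in Lorenz gauge, and omit $T_p$ and the momentum delta function from amplitudes. On shell $q_j=k_j\inn D\inn k_j$ and $t=s_2+s_3+u$.

Two properties of $\delta$ will be used. First, $k_j\inn\iota_j=0$ on shell, and $\sum_j\iota_j^a=0$ because there is no $(p+2)$-form on the world volume. These relations are the differentials of $k_j^2=0$ and $\sum_jk_j^a=0$. Hence $\delta$ may be applied to any on-shell identity among the invariants.

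Second, let $i_E$ be the odd derivation defined by $i_E\iota_j^\mu=\frac12k_j^\mu$. For each invariant $y$ one has $i_E\delta y=y$, so $i_E$ is the contraction with the Euler vector field. The space-time exterior derivative satisfies $\{d,\iota_j^\mu\}=k_j^\mu$, and exact forms integrate to zero on the brane. Therefore any operator $\Theta$ cubic in the $\iota$'s obeys
\begin{equation}
(i_E\Theta)\,(H_3H_2C)=\tfrac12\,\Theta\,(H_3H_2F). \label{ward}
\end{equation}

\subsection{String theory amplitude}

We use the prescription of \cite{GM}. The RR vertex operator is in the $(-1/2,-3/2)$ picture and the NSNS operators are in the $(0,0)$ picture. The $\gamma_{11}$ in the chiral projector is dropped, since it gives the same couplings for the dual potential.

Place the RR operator at the center of the unit disk and write $z=e^{-w}$ with $w=x/2+i\sigma$. The doubling trick puts the right-movers at $\tilde w=-\bar w$, multiplied by $D$. The chiral propagators are
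\[
\langle Y^\mu(w)Y^\nu(0)\rangle=\eta^{\mu\nu}\log\big(2\sinh\tfrac w2\big),\qquad \langle\psi^\mu(w)\psi^\nu(0)\rangle=\tfrac12\eta^{\mu\nu}\coth\tfrac w2 ,
\]
and the RR momentum produces the background $Y=-xNk_1$.

In the Wick-like rule for spin fields \cite{LM}, $\psi^\mu$ also has a Grassmann zero mode $\theta^\mu$. A product of $\theta$'s stands for the antisymmetrized product of matrices $\gamma^\mu/\sqrt2$. On the RR bispinor $\gamma^\mu$ acts as $dx^\mu\wedge+\iota^\mu$, the leftmost factor acting first, and the boundary selects the top form on the world volume. A monomial therefore contributes only if it has $4+r$ tangent and $r$ normal $\theta$'s. Reversing their order gives $(-1)^r$, so up to an overall constant
\begin{equation}
\theta^a\to dx^a,\qquad 2\theta^i\to-\iota_1^i .
\end{equation}
We assign degree $+1$ to $\theta^a$ and $-1$ to $\theta^i$. The amplitude is the part of degree four of
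\begin{equation}
\cA=\frac14\int\langle U_2U_3\rangle,\qquad U=-\tfrac12\varepsilon_{\mu\nu}(\prt Y^\mu+k\inn\psi\,\psi^\mu)(\tilde\prt Y^\nu+k\inn\tilde\psi\,\tilde\psi^\nu)\,e^{k\cdot Y}. \label{amp}
\end{equation}
Here $\tilde\prt=\prt/\prt\tilde w$, and $\int$ means $\int_0^\infty dx_2\,dx_3\int_0^{2\pi}d\sigma/2\pi$ with $\sigma=\sigma_2-\sigma_3$. The overall constant is chosen so that the leading term matches (\ref{CS}). Total derivatives drop out when the invariants have large real parts, and the result is then continued analytically.

Define $\alpha=\frac12(\psi+\tilde\psi)$ and $\lambda=\psi-\tilde\psi$, whose zero modes are $V\theta$ and $2N\theta$. Let $\prt_j=\prt/\prt x_j$, let a prime denote $\frac12\prt_\sigma$, and put
\begin{gather*}
L_-=\log|z_2-z_3|^2,\qquad L_+=\log|1-z_2\bar z_3|^2,\\
G=\eta L_-+DL_++(x_2+x_3)V,\qquad \bar G=\eta L_--DL_+ .
\end{gather*}
Summing over images gives
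\begin{equation}
\begin{gathered}
\langle Y_2Y_3\rangle=G,\qquad \langle\lambda_2\alpha_3\rangle=\prt_2G,\qquad \langle\alpha_2\lambda_3\rangle=-\prt_3G,\\
\langle\alpha_2\alpha_3\rangle=-\tfrac i2G',\qquad \langle\lambda_2\lambda_3\rangle=-2i\bar G' .
\end{gathered} \label{prop}
\end{equation}
Within one vertex operator, $\langle\lambda\alpha\rangle=\langle\prt_xY\,Y\rangle=cD$ with $c=\frac12\coth\frac x2$, while $\langle\alpha\alpha\rangle$, $\langle\lambda\lambda\rangle$ and $\langle Y'Y\rangle$ vanish. The exponentials give the Koba-Nielsen factor $K$,
\begin{align}
\log K&=\sum_{j=2,3}\Big[-x_j\,k_1\inn N\inn k_j+k_j\inn D\inn k_j\log\big(2\sinh\tfrac{x_j}2\big)\Big]+k_2\inn G\inn k_3\nonumber\\
&=\sum_{j=2,3}\Big[-s_jx_j+q_j\log(1-e^{-x_j})\Big]+uL_-+vL_+ . \label{K}
\end{align}

Consider first a B-field, and write $H(A_1,A_2,A_3)=H_{\mu\nu\rho}A_1^\mu A_2^\nu A_3^\rho$. We use the identity
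\[
H(\psi,\psi,\tilde\prt Y)\,e^{k\cdot Y}=2k\inn\psi\,B(\psi,\tilde\prt Y)\,e^{k\cdot Y}+\tilde\prt\big[B(\psi,\psi)\,e^{k\cdot Y}\big],
\]
its right-moving counterpart, and $H(A,A,A)=3k\inn A\,B(A,A)$ for $A=\alpha,\lambda$. Up to total derivatives they give
\begin{align*}
U=\Big[&\tfrac12H(\alpha,\alpha,\prt_xY)+\tfrac16k\inn\lambda\,H(\alpha,\alpha,\alpha)+\tfrac i2H(\alpha,\lambda,Y')\\
&+\tfrac18H(\lambda,\lambda,\prt_xY)+\tfrac1{24}k\inn\alpha\,H(\lambda,\lambda,\lambda)-\tfrac12B(\prt Y,\tilde\prt Y)\Big]e^{k\cdot Y}.
\end{align*}
The degree is at most three, so only degrees three, two and one are needed. From now on $\alpha$ and $\lambda$ denote the non-zero modes. After the fermion self-contractions, and omitting $e^{k\cdot Y}$, these parts are
\begin{gather*}
U^{[3]}=(k\inn\lambda)H,\qquad U^{[2]}=\big[\hat a\,+:\!(k\inn\lambda)(\alpha\inn\iota)\!:\big]H,\\
U^{[1]}=\big[(\alpha\inn\iota)\,\hat a+\tfrac i2(\lambda\inn\iota)(Y'\inn\iota)\big]H+\cdots,
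\end{gather*}
where $\hat a=(\prt_xY+cDk)\inn\iota-k\inn N\inn\iota_1$. The dots are normal ordered terms with three fermions, which cannot be contracted with $U^{[3]}$. Define
\[
a_2=(-Nk_1+2c_2Dk_2+\prt_2G\,k_3)\inn\iota_2-k_2\inn N\inn\iota_1,\qquad b_2=k_2\inn\prt_2G\inn\iota_3,
\]
and define $a_3,b_3$ by $2\leftrightarrow3$. As operators on $(H_3H_2C)$, the correlators are
\begin{equation}
\begin{aligned}
\langle U_2^{[2]}U_3^{[2]}\rangle&=K\big[a_2a_3+b_2b_3+\iota_2\inn\prt_2\prt_3G\inn\iota_3+(k_2\inn\bar G'\inn k_3)(\iota_2\inn G'\inn\iota_3)\big],\\
\langle U_2^{[3]}U_3^{[1]}\rangle&=K\big[b_2a_3-(k_2\inn\bar G'\inn\iota_3)(k_2\inn G'\inn\iota_3)\big],\\
\langle U_2^{[1]}U_3^{[3]}\rangle&=K\big[a_2b_3+(k_3\inn\bar G'\inn\iota_2)(k_3\inn G'\inn\iota_2)\big].
\end{aligned}
\end{equation}
The terms containing $a_j$ and $b_j$ add up to $(a_2+b_2)(a_3+b_3)$. The first line of (\ref{K}) shows that
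\begin{equation}
a_j+b_j=\prt_jW,\qquad W=\dl K .
\end{equation}

For the other terms, note that $L_\pm$ are harmonic, so $\prt_2\prt_3G=\bar G''$. An integration by parts in $\sigma$ replaces $K\bar G''$ by $-K(k_2\inn G'\inn k_3)\bar G'$. The squares of $L_\pm'$ then cancel, and what is left is $2KL_-'L_+'$ times
\[
u\,\iota_2\inn D\inn\iota_3-v\,\iota_2\inn\iota_3+(k_2\inn D\inn\iota_3)(k_2\inn\iota_3)-(k_3\inn D\inn\iota_2)(k_3\inn\iota_2)=i_E\Delta .
\]
The amplitude, for any polarization of $C$, is therefore
\begin{equation}
\cA_{CBB}=\tfrac14\,(\omega+2J\,i_E\Delta)\,(H_3H_2C), \label{CBB}
\end{equation}
where
\begin{equation}
\omega=\int K\,\prt_2W\,\prt_3W,\qquad J=\int K\,L_-'L_+' . \label{omega}
\end{equation}
By the second line of (\ref{K}), $\omega$ is a two-form in the six invariants. It is odd under $2\leftrightarrow3$. Since $i_EW=\log K$,
\begin{equation}
i_E\omega=\int\big[\prt_2(K\prt_3W)-\prt_3(K\prt_2W)\big]=0. \label{proj}
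\end{equation}
The integral called ${\cal J}$ in \cite{GM} is $-2\pi J$.

For a symmetric polarization $h_{\mu\nu}$ the degree is at most two, and
\[
U^{[2]}=e_\mu\big(iY'^\mu-\tfrac12k\inn\lambda\,\lambda^\mu\big),\qquad e_\mu=k_ah_{b\mu}\theta^a\theta^b .
\]
After the same integration by parts, (\ref{prop}) gives
\begin{align*}
\langle U_2U_3\rangle&=K\,e_{2\mu}e_{3\nu}\big[(G'k_3)^\mu(G'k_2)^\nu-(k_2\inn G'\inn k_3)\,G'^{\mu\nu}-(G\to\bar G)\big]\\
&=2KL_-'L_+'\,e_{2\mu}e_{3\nu}\big[k_3^\mu(Dk_2)^\nu+(Dk_3)^\mu k_2^\nu-uD^{\mu\nu}-v\eta^{\mu\nu}\big].
\end{align*}
The linearized curvature two-form is $R_{\mu\nu}=\frac12(k_\nu e_\mu-k_\mu e_\nu)$, so
\begin{equation}
\cA_{Chh}=2J\,\tr(DR_2R_3)\wedge C . \label{Chh}
\end{equation}
This is the known amplitude \cite{CR,GM}, here in the same normalization as (\ref{CBB}). The amplitude with one symmetric and one antisymmetric polarization vanishes \cite{GM,BGR}.

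\subsubsection{Massless poles}

Take $(s_2,s_3,t,q_2,q_3,m)$ as independent complex coordinates. In appendix A we show that, near the origin, $J$ is holomorphic and $\omega$ has only logarithmic poles, located where one of the first five coordinates vanishes. At such a pole $y=0$ we write $\omega=\dl y\wedge\Res_y\omega+\cdots$. The residue is the integral of $K\prt W$ over the corresponding boundary of the integration region. As in (\ref{proj}), it is annihilated by $i_E$, so one of its components follows from the others.

The pole $s_2=0$ comes from $z_2\to0$, where $K=e^{-tx_3}(1-e^{-x_3})^{q_3}$. Since $\int dx_3\,K=Q(t,q_3)/t$,
\begin{equation}
\Res_{s_2}\omega=-\int_0^\infty dx_3\,K\,\prt_3W=Q(t,q_3)\,\dl(t/q_3). \label{res1}
\end{equation}

The pole $t=0$ comes from $z_2,z_3\to0$ at fixed $z=z_2/z_3$, where $K=|z|^{2s_2}|1-z|^{2u}$. At fixed $u$, the $\delta s_2$ component of the residue is the complex beta integral
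\[
-\frac1\pi\int d^2z\,|z|^{2s_2-2}|1-z|^{2u}=-\cV\Big(\frac1{s_2}+\frac1{s_3}\Big),
\]
where $d^2z$ is the area element. Hence
\begin{equation}
\Res_t\,\omega=\cV\,\dl(s_3/s_2). \label{res2}
\end{equation}

The pole $q_2=0$ comes from $|z_2|\to1$. There the average of $K$ over $\sigma$ is
\[
e^{-s_3x_3}(1-e^{-x_3})^{q_3}\sum_{n\ge0}\binom mn^{2}e^{-nx_3}.
\]
With $Q_n=Q(s_3+n,q_3)$, the $\delta s_3$ and $\delta m$ components of the residue are
\[
-\sum_{n\ge0}\binom mn^{2}\frac{Q_n}{s_3+n}=-\frac1{s_3}-q_3\varphi-mg_1,\qquad
-\frac1m\sum_{n\ge1}\binom mn^{2}\frac{nQ_n}{s_3+n}=-\mu+s_3g_1+q_3g_2 .
\]
We have used Gauss's sum $\sum_{n\ge1}\binom mn^2=m\mu$. It follows that
\begin{equation}
\Res_{q_2}\omega=\dl(q_3/s_3)+m\mu\,\dl(q_3/m)+i_E\beta_3 . \label{res3}
\end{equation}
The other two residues follow from $2\leftrightarrow3$.

The functions in (\ref{ff}) and (\ref{bulk}) are holomorphic near the origin. Indeed, $Q-1$ and $\cV-1$ vanish when either argument does, and for $n\geq1$ the coefficient $\binom mn^2$ is divisible by $m^2$ and falls off as $n^{-2-2m}$.

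Now write $[y,y']=\dl y\;\dl y'$ and define
\begin{align}
\omega_0={}&[q_2,q_3]+[q_3,s_2]+[s_2,t]+[t,s_3]+[s_3,q_2],\label{om0}\\
\Theta_0={}&\varphi(t,q_3)\,\dl s_2\,\delta t\,\delta q_3-\varphi(t,q_2)\,\dl s_3\,\delta t\,\delta q_2-\nu\,\dl t\,\delta s_2\,\delta s_3\nonumber\\
&+\mu\,\dl q_2\,\dl q_3\,\delta m+\dl q_3\,\beta_2-\dl q_2\,\beta_3 . \label{Th0}
\end{align}
The form $\omega_0$ is the pentagon form of \cite{ABHY}. Using $\Res\,i_E=-i_E\Res$, one reads off that $\omega_0+i_E\Theta_0$ has exactly the residues (\ref{res1})--(\ref{res3}). A logarithmic form without residues has no poles. Therefore
\begin{equation}
\reg=\omega-\omega_0-i_E\Theta_0
\end{equation}
is holomorphic at the origin. It also satisfies $i_E\reg=0$, by (\ref{proj}), $i_E\omega_0=0$ and $i_E^2=0$.

Give weight one to each invariant and to each differential. On forms of weight $n$, Cartan's formula gives $i_E\delta+\delta\, i_E=n$. Summing over weights, we obtain
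\begin{equation}
\reg=i_E\rho,\qquad \rho_{ABC}(y)=\int_0^1d\xi\,\xi^2\,(\delta\reg)_{ABC}(\xi y), \label{rho}
\end{equation}
where $y^A$ are the six invariants. The three-form $\rho$ is holomorphic and odd under $2\leftrightarrow3$. For small $y$ with $s_j,t,q_j>0$, all the integrals defining it converge as they stand.

Inserting this in (\ref{CBB}) and using (\ref{ward}), we reach our final form of the amplitude,
\begin{equation}
\cA_{CBB}=\tfrac14\,\omega_0\,(H_3H_2C)+\tfrac18\,(\Theta_0+\rho+2J\Delta)\,(H_3H_2F). \label{final}
\end{equation}
Every correction to the leading term is expressed through $H$ and $F$ at the same time.

\subsubsection{Low energy limit}

Write $\zeta_n=\zeta(n)$. We need four sums over $k,l\ge1$:
\begin{align*}
T_1&=\sum\frac1{kl(k+l)}=2\zeta_3,& T_2&=\sum\frac1{l(k+l)^2}=\zeta_3,\\
T_3&=\sum\frac1{l(k+l)(k+2l)}=\tfrac34\zeta_3,& T_4&=\sum\frac1{(k+l)^2(k+2l)}=\tfrac14\zeta_3 .
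\end{align*}
The first two are Euler's sums. The third is half of the off-diagonal part of $T_1$, and $T_3+T_4=T_2$ term by term. The gamma functions and series in (\ref{ff}) and (\ref{bulk}) give
\begin{equation}
\begin{gathered}
\varphi=-\zeta_2+\zeta_3(s+q)+\cdots,\qquad \mu=\zeta_2m-2\zeta_3m^2+\cdots,\\
g_1=\zeta_3m+\cdots,\qquad g_2=2\zeta_3m+\cdots,\qquad \nu=2\zeta_3(s_2+s_3)+\cdots .
\end{gathered} \label{exp}
\end{equation}

At order $\alpha'^3$ only $\rho(0)$ enters. Use the coordinates $(s_2,s_3,q_2,q_3,u,v)$ and let $r_{AB}$ be the components of $\reg$. Then $r_{AB}=y^C\rho_{CAB}(0)+O(y^2)$. Every component of a three-form has an index other than $u$ and $v$. It is therefore enough to know all the $r_{AB}$ at $u=v=0$, which is the kinematics considered in \cite{GM}.

There $K$ is independent of $\sigma$. For $x_2>x_3$,
\begin{equation}
L_-=-x_3-2\sum_{n\ge1}\frac{\cos n\sigma}{n}\,e^{-n(x_2-x_3)/2},\qquad L_+=-2\sum_{n\ge1}\frac{\cos n\sigma}{n}\,e^{-n(x_2+x_3)/2}. \label{modes}
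\end{equation}
Let a tilde denote $2\leftrightarrow3$. Averaging (\ref{omega}) over $\sigma$ gives
\begin{equation}
\begin{gathered}
s_2s_3\,\omega_{s_2s_3}=q_2q_3\,\omega_{q_2q_3}=Q(s_2,q_2)\,Q(s_3,q_3),\qquad \omega_{s_jv}=\omega_{q_jv}=0,\\
\omega_{s_2u}=I,\qquad \omega_{q_2u}=-Z,\qquad \omega_{uv}=Z-\tilde Z,\qquad J=\tfrac12(Z+\tilde Z),
\end{gathered} \label{slice}
\end{equation}
where
\begin{align*}
I&=\int_{x_2>x_3}K=\frac{Q(t,q_3)}{s_2t}-\zeta_3q_2+O(y^2),\\
Z&=\int_{x_2>x_3}\frac{K}{e^{x_2}-1}=\zeta_2-\zeta_3(s_2+t)-T_2\,q_2-T_1\,q_3+O(y^2).
\end{align*}
At $u=v=0$ the functions $\mu,g_1,g_2$ vanish, and $P=\omega_0+i_E\Theta_0$ has the components
\begin{align*}
P_{s_2s_3}&=\frac1{s_2s_3}+\frac{q_3\varphi(t,q_3)}{s_2}+\frac{q_2\varphi(t,q_2)}{s_3},& P_{s_2u}&=\frac{Q(t,q_3)}{s_2t}+\frac{\nu s_3}{t},\\
P_{q_2q_3}&=\frac1{q_2q_3}+\frac{s_2\varphi(s_2,q_2)}{q_3}+\frac{s_3\varphi(s_3,q_3)}{q_2},& P_{q_2u}&=\varphi(t,q_2),\qquad P_{Av}=0 .
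\end{align*}
Subtracting these from (\ref{slice}), we find to first order
\begin{equation}
\begin{gathered}
r_{s_2s_3}=-\zeta_3(q_2+q_3),\qquad r_{s_2u}=-\zeta_3(q_2+2s_3),\qquad r_{q_2u}=\zeta_3(s_2+2q_3),\\
r_{uv}=\zeta_3(s_3-s_2+q_2-q_3),\qquad r_{q_2q_3}=r_{s_jv}=r_{q_jv}=0 .
\end{gathered}
\end{equation}
Together with their images under $2\leftrightarrow3$, these fix all twenty components of $\rho(0)$. The result is $\rho(0)=\zeta_3\rho_3$, with $\rho_3$ given in (\ref{rho3}). As a check, $r_{s_2u}$ and $r_{q_2u}$ independently give the same value of $\rho_{s_2q_2u}$.

For $J$ we also need the derivatives at the origin with respect to $u$ and $v$. They are $\int L_-'L_+'L_-$ and $\int L_-'L_+'L_+$. The average of $\sin k\sigma\sin l\sigma\cos n\sigma$ is $\frac14(\delta_{k,l+n}+\delta_{l,k+n}-\delta_{n,k+l})$, and the two orderings of $x_2,x_3$ contribute equally. Hence (\ref{modes}) gives
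\[
\prt_uJ=-\zeta_3-(T_1+T_2-T_2)=-3\zeta_3,\qquad \prt_vJ=-(T_2+T_3-T_4)=-\tfrac32\zeta_3 ,
\]
where the first $-\zeta_3$ comes from the term $-x_3$ in $L_-$. Combining this with (\ref{slice}), we have in general kinematics
\begin{equation}
J=\zeta_2-\tfrac32\zeta_3\,(t+m+q_2+q_3)+O(y^2). \label{Jexp}
\end{equation}

\subsection{Field theory amplitude}

To first order in $T_p$, the sum of tree diagrams is the brane action evaluated on the classical solution generated by the external waves. We keep the part linear in each wave. The cubic bulk vertices, the tadpole and the mixing of the B-field with the gauge field are left uncorrected, because their string amplitudes are exact at lowest order \cite{BGR}.

\subsubsection{Open and closed string poles}

An external B-field induces a gauge field on the brane. The equations $d\cB=H$ and $\prt^a\cB_{ab}=0$ give
\begin{equation}
\cB_j=\tfrac12\,\dl q_j\,(H_j).
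\end{equation}
In the bulk the B-fields generate higher RR potentials from $C$. At the order we need, $F^{(p)}$ and $F^{(p+2)}+\Xi$ have zero divergence. In Lorenz gauge the solution is
\begin{equation}
\begin{gathered}
C_j^{(p-1)}=-\tfrac12\,\dl s_j\,(H_jC),\qquad F_j^{(p)}=-\tfrac12\,\dl s_j\,(H_jF),\\
C^{(p+1)}=-\tfrac12\,\dl t\,\Big[H_3C_2^{(p-1)}+H_2C_3^{(p-1)}+\tfrac14\nu\,\delta s_2\,\delta s_3\,(H_3H_2F)\Big].
\end{gathered}
\end{equation}
The metric, dilaton and transverse scalars are sourced only at second order in $B$. They do not contribute, since $C^{(p-3)}$ has no brane coupling linear in them.

On this solution the CS action (\ref{CS}) gives
\begin{multline}
\cB_3\cB_2C+\cB_3C_2^{(p-1)}+\cB_2C_3^{(p-1)}+C^{(p+1)}\\
=\tfrac14\,\omega_0\,(H_3H_2C)-\tfrac18\,\nu\,\dl t\,\delta s_2\,\delta s_3\,(H_3H_2F).
\end{multline}
Thus the five terms of (\ref{om0}) are the five lowest order diagrams, and the bulk vertex (\ref{bulk}) gives the third term of (\ref{Th0}). By factorization the residue (\ref{res2}) is the sphere amplitude, so (\ref{bulk}) is an off-shell representative of that amplitude.

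The first line of (\ref{L}) gives
\begin{align*}
\tfrac14\,\varphi(t,q_3)\,\delta t\,\delta q_3\,(H_3F_2^{(p)})&=\tfrac18\,\varphi(t,q_3)\,\dl s_2\,\delta t\,\delta q_3\,(H_3H_2F),\\
\tfrac14\,\mu\,\delta m\,(\cB_3\cB_2F)&=\tfrac1{16}\,\mu\,\dl q_2\,\dl q_3\,\delta m\,(H_3H_2F),\\
\tfrac14\,\beta_2\,(\cB_3H_2F)&=\tfrac18\,\dl q_3\,\beta_2\,(H_3H_2F),
\end{align*}
together with the images under $2\leftrightarrow3$. Since $H_2H_3=-H_3H_2$, these add up to the other five terms of $\frac18\Theta_0(H_3H_2F)$.

\subsubsection{Contact terms}

The operators $\rho$ and $\Delta$ are odd under $2\leftrightarrow3$, and $J$ is even. The two assignments of the external waves in the second line of (\ref{L}) therefore contribute equally. They give
\[
\tfrac18(\rho+2J\Delta)(H_3H_2F)\qquad\text{and}\qquad 2J\,\tr(DR_2R_3)\wedge C .
\]
The first expression completes (\ref{final}). The second is (\ref{Chh}), for which there is no exchange diagram, because gravitons do not change the rank of the RR potential. This proves that (\ref{L}) reproduces the disk amplitude to all orders in $\alpha'$. Inserting (\ref{exp}), (\ref{Jexp}) and $\rho(0)=\zeta_3\rho_3$ gives the six-derivative couplings (\ref{L3}).

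\appendix
\section{Singularities of $\omega$ and $J$}

We compactify the integration region to a manifold with corners by introducing polar coordinates around each degeneration, as in \cite{Kon}.
\begin{itemize}
\item When one of the points approaches the origin, with $|z_2|\lesssim|z_3|$ say, use $|z_3|$ together with polar coordinates for $z_2/z_3$ about $0$ or $1$.
\item Near $x_2=x_3=\sigma=0$ one has $L_\pm=\log[\frac14(x_2\pm x_3)^2+\sigma^2]+\text{smooth}$. Use spherical coordinates in $(x_2,x_3,\sigma)$, followed by polar coordinates on the sphere about the direction $x_2=x_3$, $\sigma=0$.
\item Elsewhere use polar coordinates about $z_2=z_3$.
\end{itemize}
There are seven boundary faces. Let $\epsilon_f\ge0$ be the coordinate that vanishes on the face $f$. In each chart, the coefficient of every invariant in the second line of (\ref{K}) is a constant linear combination of the $\log\epsilon_f$ plus a smooth function. Hence
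\[
\log K=\sum_fe_f\log\epsilon_f+\text{smooth},\qquad W=\sum_f\delta e_f\log\epsilon_f+\text{smooth},
\]
with the exponents
\[
\begin{array}{c|ccccc}
f& z_j\to0& z_2,z_3\to0& |z_j|\to1& z_2\to z_3& x_2,x_3,\sigma\to0\\ \hline
e_f&2s_j&2t&q_j&2u&q_2+q_3+2m
\end{array}
\]

Up to a constant, the integrand of $\omega$ is $K\,dW\wedge dW\wedge d\sigma$, where $d$ now acts on the integration variables. After a partition of unity, it is a sum of terms each equal to $\prod_f\epsilon_f^{e_f}$, times some distinct factors $\delta e_f\,d\epsilon_f/\epsilon_f$, times a smooth form. The smooth form has compact support in the chart and is entire in the invariants.

On the last two faces $\sigma$ vanishes. There $(d\epsilon_f/\epsilon_f)\wedge d\sigma$ is smooth, and no pole arises near $e_f=0$. For each of the other five faces we use
\[
\delta e\int_0^\infty d\epsilon\,\epsilon^{e-1}g(\epsilon)=-\dl e\int_0^\infty d\epsilon\,\epsilon^{e}\,\frac{dg}{d\epsilon}.
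\]
The last integral is holomorphic for ${\rm Re}\,e>-1$ and equals $-g(0)$ at $e=0$. Thus near the origin $\omega$ is a sum of holomorphic forms multiplied by products of $\dl s_j$, $\dl t$ and $\dl q_j$. Its residues are the integrals over the faces, as used in section 2.1.1.

For $J$, note that
\[
L_-'=\frac{|z_2z_3|\sin\sigma}{|z_2-z_3|^2},\qquad L_+'=\frac{|z_2z_3|\sin\sigma}{|1-z_2\bar z_3|^2}.
\]
When a point approaches the origin, the numerators cancel the logarithmic measure $dx_2\,dx_3$. At the last two faces, the poles of $L'_\pm$ are cancelled by the Jacobian of the polar coordinates. So $L_-'L_+'\,dx_2\,dx_3\,d\sigma$ is smooth in every chart, and $J$ is holomorphic near the origin.

\section{Comparison at order $\alpha'^2$}

For a form $X$, write $X_\mu=\iota_\mu X$ and $X_{\mu\nu}=\iota_\nu\iota_\mu X$, and let $\Box=\prt_a\prt^a$. The three-form $\rho$ does not contribute at this order. In units of $\zeta_2\alpha'^2/4=\pi^2\alpha'^2/24$, the action (\ref{L}) becomes
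\begin{align*}
\cL^{(2)}={}&-\prt^i\iota_i(\prt^aH_aF^{(p)})-\cB\,(\prt^aH_{a\mu}\prt^\mu F+\prt^\mu\prt^aH_aF_\mu)\\
&+2\,\prt^a\prt^b\cB\,\prt_a\cB_bF+\tfrac12H_{ai}(\prt^aH^i+\prt^iH^a)F+\tr(DRR)\,C .
\end{align*}
The last term is (\ref{RR}), including its coefficient. In the same notation, and up to its overall constant, equation (2.3) of \cite{BGR} is
\begin{align*}
&(\Box H^i-2\prt^i\prt^aH_a)\,{\cal G}_i+\prt^aH_{ai}H^iF+(\Box\prt^a\cB\,\cB_a+\prt^a\cB\,\Box\cB_a)F\\
&+2\,\prt^a\prt^b\cB\,\prt_a\cB_bF+\tfrac12H_{ai}(\prt^aH^i+\prt^iH^a)F,
\end{align*}
where ${\cal G}_i=F^{(p)}_i+\cB F_i$. The B-field terms in the second lines coincide.

To compare the first lines, add the total derivative $d(\prt^aH_a{}^i\,{\cal G}_i)$ to the expression of \cite{BGR}. The Bianchi identities give $d{\cal G}_i=\prt_iF^{(p)}+\cB\,\prt_iF+H_iF$, so its first two terms become
\[
-\prt^i\prt^aH_a\,{\cal G}_i-\prt^aH_a{}^i\,(\prt_iF^{(p)}+\cB\,\prt_iF).
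\]
On shell this is the first line of $\cL^{(2)}$ with $\mu$ restricted to the normal directions. In the terms with tangent $\mu$, use $\prt^aH_a=\Box\cB$ and $\sum_j\iota_j^a=\sum_jk_j^a=0$. They become $(\Box\prt^a\cB\,\cB_a+\prt^a\cB\,\Box\cB_a)F$. The two actions therefore agree up to total derivatives and equations of motion.

\begin{thebibliography}{99}
\bibitem{CS} J.~Polchinski, hep-th/9510017; M.~R.~Douglas, hep-th/9512077.
\bibitem{inflow} M.~B.~Green, J.~A.~Harvey and G.~Moore, hep-th/9605033; Y.-K.~E.~Cheung and Z.~Yin, hep-th/9710206; R.~Minasian and G.~Moore, hep-th/9710230.
\bibitem{CR} B.~Craps and F.~Roose, hep-th/9808074; B.~Stefa\'nski, hep-th/9812088.
\bibitem{Tdual} K.~Becker, G.~Guo and D.~Robbins, arXiv:1007.0441; M.~R.~Garousi, arXiv:1007.2118.
\bibitem{GM} M.~R.~Garousi and M.~Mir, ``Towards extending the Chern-Simons couplings at order $O(\alpha'^2)$,'' arXiv:1102.5510.
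\bibitem{BGR} K.~Becker, G.~Guo and D.~Robbins, ``Four-derivative brane couplings from string amplitudes,'' arXiv:1110.3831.
\bibitem{BBRS} K.~Becker, M.~Becker, D.~Robbins and N.~Su, ``Three-point disc amplitudes in the RNS formalism,'' arXiv:1601.02660.
\bibitem{BV} K.~Babaei Velni, ``Twisted cohomology of D-brane disk integrals,'' arXiv:2609.36274.
\bibitem{BHS} A.~Bischof, M.~Haack and S.~Stieberger, ``Scattering three closed strings off a D$p$-brane in pure spinor formalism,'' arXiv:2308.04175.
\bibitem{D3} F.~Compagnin, M.~Kim, A.~Schachner and S.~Schreyer, ``D-brane actions at order $(\alpha')^2$ from M-theory,'' arXiv:2612.27028; F.~Compagnin and A.~Schachner, ``Complete D3-brane actions at order $(\alpha')^2$,'' arXiv:2612.31208.
\bibitem{GMy} M.~R.~Garousi and R.~C.~Myers, ``Superstring scattering from D-branes,'' hep-th/9603194.
\bibitem{HK} A.~Hashimoto and I.~R.~Klebanov, ``Scattering of strings from D-branes,'' hep-th/9611214.
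\bibitem{ABHY} N.~Arkani-Hamed, Y.~Bai, S.~He and G.~Yan, ``Scattering forms and the positive geometry of kinematics, color and the worldsheet,'' arXiv:1711.09102.
\bibitem{HZ} S.~He and C.~Zhang, ``Notes on scattering amplitudes as differential forms,'' arXiv:1807.11051.
\bibitem{Wyl} N.~Wyllard, ``Derivative corrections to D-brane actions with constant background fields,'' hep-th/0008125.
\bibitem{LM} H.~Liu and J.~Michelson, ``$*$-Trek III: The search for Ramond-Ramond couplings,'' hep-th/0107172.
\bibitem{Kon} M.~Kontsevich, ``Deformation quantization of Poisson manifolds, I,'' q-alg/9709040.
\end{thebibliography}

\end{document}
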